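\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Associative families of polytopes]{Associative families of polytopes:
simplex, cube, associahedron and permutohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The faces of the permutohedra, associahedra and cubes span Hopf algebras, and
those of the simplices span a one-sided Hopf algebra. These four sequences share
a geometric recursion: each facet is a product of two smaller terms, and each
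ridge is a product of three, bracketed in two ways. We prove that no other
sequence of simple polytopes, with one term in each dimension, has this
recursion. No graph, symmetry, special realization or projection from the
permutohedron is assumed. In fact it is enough that the family have one member
in each of the dimensions two and three, and that it reach dimension five. The
120-cell shows that five cannot be replaced by four.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Polytopes with products}
The Hopf algebras of Malvenuto and Reutenauer \cite{MR} and of Loday and Ronco
\cite{LR} have bases indexed by the vertices of the permutohedra and of the
associahedra. Chapoton extended both to all faces, and treated the cubes in the
same way \cite{chap}. Forcey and Springfield then showed how to read the
products off from inclusions of facets \cite{FS}. Their method also gave an
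algebra on the cyclohedra and a one-sided Hopf algebra on the simplices. They
suggested that few sequences of polytopes would turn out to carry Hopf
structure.

The geometric input in these constructions is a recursion. A facet of a
permutohedron is a product of two permutohedra. A ridge is a product
$X\times Y\times Z$ of three, and the two facets which contain it correspond to
the bracketings $(XY)Z$ and $X(YZ)$. This is the associative law for the shuffle
product. The same description of the ridges of an associahedron expresses the
associative laws of an operad. Cubes and simplices have this recursion as well.
The cyclohedra have it only when taken together with the associahedra, which
occur as factors of their facets.

Here we determine all the sequences of simple polytopes that have this recursion
on their own. They are exactly the four whose faces carry the Hopf algebras of
\cite{chap} and \cite{FS}. The theorem is about the recursion; we make no claim
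about Hopf structures on a span of faces which ignore the way those faces fit
together.

\subsection{Background: Classification results}
Most work on these algebras takes place inside a class of polytopes chosen in
advance. Reading obtains Hopf algebras from lattice quotients of the weak order
\cite{reading}, Barnard and McConville study the sequences of graph associahedra
which give subalgebras of the Malvenuto-Reutenauer algebra \cite{BM}, and Aguiar
and Ardila work with generalized permutohedra \cite{AA}. In all three settings a
3-dimensional face has at most 24 vertices. For arbitrary simple polytopes there
is no such bound, and most of our effort goes into excluding candidates with
larger faces. Families closed under taking faces also appear in Buchstaber's
ring of polytopes \cite{BP} and in the study of cellular diagonals \cite{MTTV}.

The closest classification we know is that of Ehrenborg and Readdy \cite{ER}.
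They show that an infinite Eulerian binomial poset has the factorial function of
either the Boolean algebra or the butterfly poset; see \cite{bid} for finite
posets. On passing to the duals of order complexes, these two posets give the
permutohedra and the cubes. In that setting the factors of a face come in a
linear order, which is not so for the associahedra. The cases of our theorem
which lead to simplices and cubes are covered by the classification of complexes
with short links, due to Deza, Dutour and Shtogrin \cite{DDS}.

Two of our tools are borrowed. Transporting labels along edges and appealing to
simple connectivity is a standard method, used for instance by Fomin and
Zelevinsky \cite[Section 2]{FZ}. Restricting small faces by averaging the
Dehn-Sommerville equations goes back at least to Nikulin \cite{nik}. The
equation in dimension five is used in \cite{hoch} to keep the dodecahedron out
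of another kind of recursive family.

\subsection{Summary}
\subsubsection{Notation}
Polytopes are convex and are taken up to combinatorial isomorphism. A
\emph{square} is any quadrilateral, $I$ is the segment, and a \emph{ridge} is a
face of codimension two. The number of $k$-dimensional faces is $f_k$.

\subsubsection{Main results}
Definition~\ref{d:family} makes the recursion precise, under the name of an
\emph{associative family}.

\begin{thm}\label{t:main}
Let $\F$ be an associative family of simple polytopes. Suppose that $\F$ has at
most one member of dimension two, at most one of dimension three, and some
member of dimension at least five. Then the members of $\F$ are all simplices,
all cubes, all associahedra or all permutohedra.
\end{thm}

In particular there are exactly four associative families with one member in
each dimension. Example~\ref{e:120} shows that the number five is best possible.
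Corollary~\ref{c:gp} applies the theorem to the Hopf monoid of generalized
permutohedra.

\subsubsection{Overview of subsequent sections}
Section~\ref{s:diagrams} attaches a graph to each vertex of a simple polytope,
and shows that in our situation it is the line graph of a tree.
Section~\ref{s:four} recovers each of the four sequences from its members of
small dimension. In Section~\ref{s:count} a count in dimension five, together
with a parity argument, excludes every other 3-dimensional member, apart from
some with squares and hexagons and at most 34 vertices. These are described in
Section~\ref{s:hex} and excluded there and in Section~\ref{s:marks}. The proof
is assembled in Section~\ref{s:end}.

\section{Associative families and their diagrams}\label{s:diagrams}

\subsection{The recursion}

\begin{defn}\label{d:family}
A family $\F$ of simple polytopes containing the point and the segment is
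\emph{associative} if the following holds for every ridge $G$ of every member of
dimension at least two. Let $F$ and $F'$ be the facets containing $G$. There are
members $X,Y,Z,U,V$, embeddings of $X\times Y$ as a facet of $U$ and of
$Y\times Z$ as a facet of $V$, and isomorphisms
$$
G\cong X\times Y\times Z,\qquad F\cong U\times Z,\qquad F'\cong X\times V
$$
under which the inclusions of $G$ in $F$ and $F'$ are the ones induced by these
embeddings. Any of $X,Y,Z$ may be a point.
\end{defn}

It follows by induction that every face of a member is a product of members.

\begin{exmp}
The simplices form an associative family, and so do the cubes: take $X$ and $Z$
to be points. For the associahedra, a ridge is a dissection of a polygon into
three pieces, and $Y$ comes from the piece which touches both diagonals. For the
permutohedra, a ridge is an ordered partition into three blocks, and $Y$ comes
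from the middle block.
\end{exmp}

\begin{exmp}\label{e:120}
The point, segment, pentagon, dodecahedron and 120-cell form an associative
family, with $X$ and $Z$ again points. So Theorem~\ref{t:main} fails if we only
ask for a member of dimension four. Some restriction on the small members is
needed too: by \cite[Theorem 2.9]{CD}, the graph associahedra of all connected
graphs form an associative family.
\end{exmp}

\subsection{Diagrams and flips}

Let $\sigma$ be a vertex of a simple $n$-polytope. We call the $n$ edges at
$\sigma$ its \emph{nodes}. Any $d$ nodes span a face of dimension $d$.

\begin{defn}
The \emph{diagram} at $\sigma$ is the graph on the nodes in which two nodes are
adjacent if the polygon they span is not a square. To \emph{flip} a node $k$ is
to pass to the other end $\sigma^k$ of that edge. We identify the nodes at
$\sigma$ with those at $\sigma^k$: the node $k$ is common to both, and two other
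nodes correspond if they span the same polygon with $k$.
\end{defn}

A set of nodes containing $k$ spans the same face before and after $k$ is
flipped. The diagrams of a face are induced subgraphs of those of the polytope,
and the diagram of a product is the disjoint union of the diagrams of the
factors. Recall that the \emph{claw} is $K_{1,3}$, the \emph{diamond} is $K_4$
less an edge, and the \emph{paw} is a triangle with a pendant node.

\begin{lem}\label{l:tree}
Let $\F$ be an associative family which does not contain the square, and let $P$
be a member of positive dimension.
\begin{enumerate}
\item Every diagram of $P$ is connected. A nonempty set of nodes spans a member
if and only if it is connected. In general it spans the product of the members
spanned by its components.
\item No diagram of $P$ has an induced claw, diamond, or cycle of length at
least four. Thus every diagram is the line graph of a tree.
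\end{enumerate}
\end{lem}

\begin{proof}
We prove connectedness by induction on $n=\dim P$, the cases $n\le 2$ being
clear. Let $x\ne y$ be nodes of a diagram $\Gamma$. Apply
Definition~\ref{d:family} to the facets $F$ and $F'$ spanned by $\Gamma-x$ and
$\Gamma-y$, and use the same letters for factors and for their sets of nodes.
Then
$$
\Gamma-x-y=X\sqcup Y\sqcup Z,\qquad U=X\cup Y\cup\{y\},\qquad
V=Y\cup Z\cup\{x\}.
$$
Each of these five sets is connected or empty. No node of $U$ is adjacent to a
node of $Z$, and no node of $X$ to a node of $V$. Since $\Gamma=U\cup V$, a
disconnected $\Gamma$ would have exactly two components, with $x$ and $y$ in
different ones. For $n\ge3$ this cannot hold for all choices of $x$ and $y$. The
rest of (1) follows because every face is a product of members.

By (1), the preceding analysis applies to every connected induced subgraph
$\Gamma$ of a diagram. The graph $\Gamma-x=U\sqcup Z$ has at most two
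components, so $\Gamma$ is not a claw. If $\Gamma-x$ and $\Gamma-y$ are both
connected, then $X=Z=\emptyset$, and $\Gamma-x-y=Y$ is connected or empty. So
$\Gamma$ is neither a diamond nor a cycle of length at least four. It follows
that the blocks of a diagram are complete, and that each node is in at most two
of them. Connected graphs of this kind are line graphs of trees
\cite[Theorem 8.5]{harary}.
\end{proof}

Every connected graph has a node which is not a cut node. Hence, under the
hypothesis of the lemma, every member of positive dimension has a facet which is
a member.

\begin{lem}\label{l:flip}
Let $\F$ be as in Lemma~\ref{l:tree}, and flip a node $k$ in a member of $\F$.
\begin{enumerate}
\item The adjacency of two nodes can change only if both are neighbors of $k$.
\item Among any three neighbors of $k$, the number of pairs whose adjacency
changes is even.
\end{enumerate}
\end{lem}

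\begin{proof}
The neighbors of $k$ do not change, nor does the face spanned by a triple
$\{i,j,k\}$. If $k$ is adjacent to exactly one of $i,j$, then $i$ and $j$ are
adjacent precisely when this face is a member. If $k$ is adjacent to neither,
then they are adjacent precisely when it is not a cube. This gives (1). As there
are no claws or diamonds, three neighbors of $k$ include one or three adjacent
pairs, both before and after the flip. This gives (2).
\end{proof}

\section{Recovering the four sequences}\label{s:four}

\begin{lem}\label{l:develop}
Let $\sigma,\sigma'$ be vertices of simple $n$-polytopes $P,P'$, with their
nodes labeled $1,\dots,n$. Suppose that after any sequence of flips, performed
in both polytopes, each pair of labels spans polygons of the same size in $P$
and $P'$. Then $P\cong P'$.
\end{lem}

\begin{proof}
Sequences of flips give a bijection between walks from $\sigma$ and walks from
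$\sigma'$. Going once around the polygon spanned by $i$ and $j$ exchanges those
two labels if the polygon is odd, and fixes them if it is even. It fixes any
other label $l$, since the face spanned by $\{i,j,l\}$ stays the same. Thus
inserting or deleting the boundary of a 2-face in a walk has the same effect on
the corresponding walk. The same goes for an edge followed by its reverse. The
2-skeleton of a polytope is simply connected, so two walks have the same end in
$P$ if and only if they do in $P'$. We obtain a bijection of vertices. It
preserves faces, because the face spanned by a set of nodes consists of the
vertices reached by flips in that set.
\end{proof}

Let $\F$ satisfy the hypotheses of Theorem~\ref{t:main}. If the square is a
member, then all 2-faces of all members are squares, and by
Lemma~\ref{l:develop} all members are cubes.

\emph{From here through Section~\ref{s:marks} we assume that the square is not a
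member.} Then $\F$ has members in each dimension up to five. Its polygon has
$m\ne4$ sides, and we write $R$ for its 3-dimensional member. The facets of $R$
are $m$-gons and squares. The squares are disjoint, since the diagrams of $R$
are connected.

\begin{defn}
A vertex of $R$ is a \emph{corner} if it lies on a square, and is \emph{free}
otherwise. An edge of $R$ which lies on no square is a \emph{tie} if it joins
two corners, a \emph{spike} if it joins a corner to a free vertex, and a
\emph{bar} if it joins two free vertices.
\end{defn}

At a free vertex the diagram is a triangle. At a corner it is a path, whose
middle node is the edge leaving the square. So if $i,j$ are neighbors of $k$ in
any member, flipping $k$ changes their adjacency exactly when $k$ is a spike in
the copy of $R$ spanned by $\{i,j,k\}$.

\begin{thm}\label{t:recover}
If $m=3$, all members of $\F$ are simplices. If $m=6$ and $R$ has no free
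vertex, they are all permutohedra. If $R$ is an associahedron, they are all
associahedra.
\end{thm}

\begin{proof}
If $m=3$ then $R$ has two adjacent triangles, and so is a tetrahedron. Every
connected triple of nodes is a triangle, so every diagram is complete. Now apply
Lemma~\ref{l:develop}.

If $m=6$ and $R$ has no free vertex, then every diagram is a path and no flip
changes it. The same holds in a permutohedron, so Lemma~\ref{l:develop} applies
again.

Suppose that $R$ is an associahedron. It has no bars, and ties and spikes
alternate around each square. For distinct neighbors $i,j$ of $k$, let
$\beta(i,k,j)\in\Z/2$ be $1$ if flipping $k$ changes the adjacency of $i$ and
$j$, and $0$ otherwise. Thus $\beta=1$ on triangles, and by
Lemma~\ref{l:flip}(2)
\begin{equation}\label{e:parity}
\beta(i,k,j)+\beta(j,k,l)+\beta(i,k,l)=0.
\end{equation}

We claim that the diagram and $\beta$ at $\sigma$ determine those at $\sigma^x$,
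by a rule which does not depend on $\F$. For the diagram this is
Lemma~\ref{l:flip}(1). For a value $\beta(i,k,j)$ at $\sigma^x$ there are three
cases.
\begin{enumerate}
\item If $x\in\{i,j,k\}$, we read the value off from $R$. Flipping the middle of
a path, or a node of a triangle, keeps the value of $\beta$ centered at that
node. Flipping an end of a path changes the value.
\item If $x$ is another neighbor of $k$, then \eqref{e:parity} at $\sigma^x$
reduces the question to (1).
\item If $x\ne k$ is not adjacent to $k$, then it is not adjacent to both $i$
and $j$, as there are no diamonds or induced 4-cycles. So the adjacency of $i$
and $j$ is constant along both $x$-edges of the square spanned by $\{x,k\}$.
Hence the value is unchanged.
\end{enumerate}

The associahedra obey this rule too. By Lemma~\ref{l:develop} it remains to find
a triangulated polygon with the same diagram and the same $\beta$ as a given
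vertex $\sigma$. By \eqref{e:parity} the diagram contains no $K_4$, so it is the
line graph of a tree with degrees at most three. Take a triangle for each vertex
of the tree, and assign the incident edges to distinct sides. For each edge $k$
there are two ways to glue the triangles at its ends along $k$. Choose one so
that, for edges $i$ and $j$ at opposite ends of $k$, the sides $i$ and $j$ share
a vertex exactly when $\beta(i,k,j)=1$. Equation \eqref{e:parity} makes these
requirements consistent.

The result is a triangulated polygon. Two of its diagonals span a pentagon of
the associahedron exactly when they lie in a common triangle. Flipping $k$ puts
$i$ and $j$ as above in a common triangle exactly when they share a vertex. So
the diagram and $\beta$ are the required ones.
\end{proof}

\section{Counting in dimension five}\label{s:count}

\subsection{The basic inequality}
Fix a member $P$ of dimension five. There are six trees with five edges, and
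their line graphs are listed in Table~\ref{tab:five}. The \emph{lollipop} is a
triangle with a tail of length two, the \emph{bull} is a triangle with pendant
nodes at two of its nodes, and the \emph{bowtie} is two triangles with a common
node. Let $n_1,\dots,n_6$ count the vertices of $P$ with these diagrams.

By Lemma~\ref{l:tree}, each facet of $P$ is a member, a copy of $I\times R$, or
a product of two $m$-gons. At a given vertex, consider the pairs consisting of a
connected set of four nodes and a connected triple inside it. The table gives
the number $p$ of such pairs in which the triple is a path, and the number $q$
in which it is a triangle. It also defines a weight $w$, in terms of
$$c=1-4/m.$$

\begin{table}[h]
\begin{tabular}{c|l|c|c|c|c}
count & diagram & $w$ & $9w$ for $m=6$ & $p$ & $q$\\ \hline
$n_1$ & path & $1-2c-c^2$ & $2$ & $4$ & $0$\\
$n_2$ & lollipop & $2-5c-c^2$ & $2$ & $6$ & $1$\\
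$n_3$ & bull & $2-6c$ & $0$ & $6$ & $2$\\
$n_4$ & bowtie & $3-10c-c^2$ & $-4$ & $8$ & $4$\\
$n_5$ & $K_4$ with a pendant node & $3-11c$ & $-6$ & $6$ & $7$\\
$n_6$ & $K_5$ & $4-20c$ & $-24$ & $0$ & $20$
\end{tabular}
\medskip
\caption{The six diagrams in dimension five.}\label{tab:five}
\end{table}

\begin{lem}\label{l:euler}
Summing over the vertices of $P$, we have $\sum w>0$.
\end{lem}

\begin{proof}
The Dehn-Sommerville equations for a simple 5-polytope give
$f_2=2f_0+2f_4-4$; see \cite[Section 8.3]{zieg}. A vertex whose diagram has $e$
edges contributes $(10-e)/4+e/m=(10-ce)/4$ to $f_2$. Therefore
$$
16(f_4-2)=\sum(4-2ce).
$$
In the same way Euler's formula for $R$ says that $1-ce'$ sums to $8$ over the
vertices of $R$, where $e'=2$ at a corner and $e'=3$ at a free vertex. So it
sums to $16$ over the vertices of a facet $I\times R$. Over a product of two
$m$-gons, the constant $(1-c)^2$ sums to $16$.

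Subtract these contributions at each vertex, one for each cut node of the
diagram. In the order of the table, what remains is
\begin{gather*}
4-8c-2(1-2c)-(1-c)^2,\qquad 4-10c-(1-3c)-(1-c)^2,\\
4-10c-2(1-2c),\qquad 4-12c-(1-c)^2,\qquad 4-14c-(1-3c),\qquad 4-20c.
\end{gather*}
These are the weights $w$. Hence $\sum w=16(\alpha-2)$, where $\alpha$ is the
number of facets which are members. Every vertex lies on at least two such
facets, and no facet contains all the vertices. So $\alpha\ge3$.
\end{proof}

\subsection{Polygons other than the hexagon}

\begin{thm}\label{t:nothex}
We have $m\le6$. If $m=5$ then $R$ is an associahedron.
\end{thm}

\begin{proof}
If $m\ge7$ then $c\ge3/7$ and all six weights are negative, contrary to
Lemma~\ref{l:euler}.

Let $m=5$. If $R$ has no square, then all diagrams are complete and $\sum w=0$,
which is again impossible. So $R$ has a square, surrounded by four pentagons.
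Let $e_1,\dots,e_4$ be, in cyclic order, the edges which leave these pentagons
at their vertices opposite the square. Consecutive edges $e_i$ lie on a common
face. Their far ends coincide if that face is a square, and are adjacent if it
is a pentagon. If $e_1$ and $e_2$ end at the same vertex $u$, then the faces on
either side of that square are pentagons, so $e_3$ and $e_4$ both end at the
third neighbor of $u$. The surface closes up to the associahedron. If no
consecutive far ends coincide, they bound a second square. Then $R$ consists of
two squares, each surrounded by its own ring of four pentagons.

In this last polytope every corner carries a spike. Moreover each pentagon has a
free vertex at which the edge leaving the pentagon is a spike. Take a member of
dimension four, and a corner of one of its facets isomorphic to $R$. The diagram
there is a path or a paw, so it has a node $i$ with a single neighbor $k$. The
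other two nodes span a pentagon $H$, and $H$ spans a prism with $i$. Thus at
every vertex of $H$ the only neighbor of $i$ is $k$. Move along $H$ to the free
vertex at which $k$ is a spike of the copy of $R$ spanned by $H$ and $k$. There
$k$ has three neighbors, and flipping $k$ changes the adjacency of all three
pairs. This contradicts Lemma~\ref{l:flip}(2).
\end{proof}

\subsection{Hexagons and many free vertices}
Now let $m=6$. By Euler's formula $R$ has six squares, and so 24 corners. Let
$t$ be the number of free vertices. It is even, and $R$ has $8+t/2$ hexagons.
Count the pairs consisting of a facet of $P$ which is a member and a copy of $R$
in that facet. Each pair contributes $24$ to $\sum p$ and $t$ to $\sum q$, so
\begin{equation}\label{e:ratio}
24\sum q=t\sum p.
\end{equation}

\begin{lem}\label{l:ten}
We have $t\le10$. If $t=10$ then $n_2>16n_4$.
\end{lem}

\begin{proof}
If $t\ge12$, then Lemma~\ref{l:euler} and \eqref{e:ratio} give
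$\sum(9w+q-p/2)>0$. But the six values of the summand are $0,0,-1,-4,-2,-4$. If
$t=10$ we get $\sum(90w+12q-5p)>0$, and now the six values are
$0,2,-6,-32,-6,0$.
\end{proof}

Every vertex whose diagram is a path, lollipop or bowtie lies on exactly one
facet $H\times H'$ which is a product of hexagons. Let $k$ be the node leaving
that facet. A copy of $H$ spans a copy of $R$ with $k$; let $a$ be the number of
vertices of $H$ which are free there. By Lemma~\ref{l:flip}(1), the set of these
vertices does not depend on the position in $H'$. Define $a'$ likewise. Then the
facet contains
\begin{equation}\label{e:product}
(6-a)(6-a')\text{ paths},\qquad 6(a+a')-2aa'\text{ lollipops},\qquad
aa'\text{ bowties}.
\end{equation}

\section{Small polytopes with squares and hexagons}\label{s:hex}

We continue with $m=6$. A hexagon of $R$ which meets $j$ squares has $6-2j$ free
vertices.

\begin{defn}
A hexagon of $R$ is a \emph{cap} if it meets three squares. One which meets
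exactly two is \emph{straight} if it meets them in opposite edges, and
\emph{bent} otherwise.
\end{defn}

A bent hexagon contains one tie and one bar, opposite each other. A straight
hexagon contains neither.

All faces of $R$ are even, so they can be properly colored with three colors.
Give each edge the color missing from its two faces. The edges leaving a square
then have the color of that square, and a tie joins squares of the same color.
Suppose that a given color has $s$ squares and $\tau$ ties. The faces of this
color partition the vertices, and its spikes end at distinct free vertices. Hence
\begin{equation}\label{e:color}
s\equiv t \pmod 3,\qquad 4s-2\tau\le t.
\end{equation}
We will use the facts that the graph of $R$ is 3-connected, that faces have no
chords, and that two faces share at most one edge.

\begin{lem}\label{l:onetie}
Two squares of $R$ are joined by at most one tie.
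\end{lem}

\begin{proof}
Suppose there are two. If they leave one of the squares at adjacent corners,
then the face between them meets the other square in a single edge. It is then a
square meeting other squares, which is impossible. So they leave both squares at
opposite corners. On each side of the resulting ring there remains one corner of
each square. The edges leaving these two corners are distinct, by the first
case, and so form a cut of size two. This is impossible too.
\end{proof}

\begin{lem}\label{l:small}
We have $t\notin\{2,4,10\}$.
\end{lem}

\begin{proof}
If $t=2$, then by \eqref{e:color} each color has two squares and at least three
ties, contrary to Lemma~\ref{l:onetie}.

If $t=4$, some color has four squares and at least six ties. So these squares
are joined in pairs, forming a plane $K_4$, and each has one spike. Each of the
four regions receives at most three of the four spikes. By 3-connectivity it
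receives none or at least three. This is absurd.

Let $t=10$. We first show that $R$ has no cap. The colors have $4,1,1$ squares,
and the first color also has three hexagons. Contract each face of the first
color to a point. The other two squares become digons, each of which we collapse
to an edge. We obtain a loopless triangulation of the sphere with seven
vertices, ten triangles, and all degrees at least four.

A cap would become a triangle $ABC$ whose vertices come from squares, and so
have degree four. Let $BCA'$, $CAB'$ and $ABC'$ be the adjacent triangles. Then
$AB'C'$, $BC'A'$ and $CA'B'$ are triangles too. The six named vertices are
distinct, by Lemma~\ref{l:onetie} and the absence of loops. The seventh vertex
lies on none of these seven triangles, and so has degree at most three. Thus
there is no cap.

It follows that $a,a'\ge2$ in \eqref{e:product}, so that $a+a'\le aa'$. Summing
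over facets gives $n_2\le4n_4$, contrary to Lemma~\ref{l:ten}.
\end{proof}

Only $t=8$ and $t=6$ remain to be excluded. We record what these polytopes look
like.

\begin{lem}\label{l:eight}
Let $t=8$. Every hexagon is bent or straight, every square has at most one tie,
and the bars are disjoint. If $R$ has a tie, then it does not have three
disjoint straight hexagons.
\end{lem}

\begin{proof}
Each color has two squares. So there are no caps, and each color has at most one
tie. The twelve hexagons have $3t=24$ incidences with free vertices, at least
two each, and hence exactly two each. This gives the first sentence.

Every tie and every bar therefore lies on two bent hexagons. The edges opposite
to it in these hexagons have the other two colors. So a tie of one color yields
bars of the other two, and these yield ties of all three colors. In that case
every square has exactly one tie, and there are six bent hexagons and three
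bars. Just two free vertices lie on no bar.

A straight hexagon meets a square in an edge with spikes at both ends. One of
these ends is the corner opposite the tie, and the spike there lies on two
straight hexagons. Its free end is not on a bar, since a vertex on a bar lies on
two bent hexagons. So every straight hexagon contains one of the two vertices
just found.
\end{proof}

\begin{lem}\label{l:six}
Let $t=6$. The faces of $R$ are two caps $C,C'$, squares $Q_i,Q_i'$, bent
hexagons $B_i,B_i'$ and straight hexagons $E_i$, for $i\in\Z/3$. Their neighbors
in cyclic order are
\begin{align*}
C&:\ Q_0,\ B_2,\ Q_1,\ B_0,\ Q_2,\ B_1,\\
Q_i&:\ C,\ B_{i+1},\ E_i,\ B_{i-1},\\
B_i&:\ C,\ Q_{i+1},\ E_{i+1},\ B_i',\ E_{i-1},\ Q_{i-1},\\
E_i&:\ Q_i,\ B_{i+1},\ B_{i+1}',\ Q_i',\ B_{i-1}',\ B_{i-1}.
\end{align*}
The other lists follow from the symmetry which fixes each $E_i$ and exchanges
the remaining primed and unprimed faces.
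\end{lem}

\begin{proof}
The colors have $6,0,0$ or $3,3,0$ squares. In the first case, contracting the
faces of the first color gives a triangulation of the sphere with ten triangles,
six vertices of degree four and one of degree six. As the degrees are even, its
vertices can be properly 3-colored, and the degrees in each class sum to ten. A
class which omits the vertex of degree six cannot do this.

So two colors have three squares each. By \eqref{e:color} and
Lemma~\ref{l:onetie}, each triple is joined into a ring by three ties, and has
six spikes. Thus each free vertex has one spike from each ring, and one bar. The
number of spikes leaving a ring on a given side is the number of free vertices
on that side. It is even, because the bars match these vertices. It is not two,
by 3-connectivity. So all six spikes leave on one side, and the other side is a
cap.

Call the caps $C,C'$ and the squares around $C$ the $Q_i$. The second face on
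each tie is a bent hexagon, and each bar lies on one such hexagon from each
ring. The face $E_i$ across $Q_i$ from $C$ contains two spikes from $Q_i$, two
spikes from the other ring, and an edge of a square $Q_i'$ of that ring. The
lists follow.
\end{proof}

\section{Markings of facets in dimension four}\label{s:marks}

\subsection{Marked edges}
Still with $m=6$, let $F\cong R$ be a facet of a 4-dimensional member. At each
vertex of $F$ one node $i$ leaves $F$.

\begin{defn}
An edge of $F$ is \emph{marked} if it spans a square with $i$. A hexagon of $F$
is \emph{full} if all its edges are marked.
\end{defn}

\begin{lem}\label{l:marks}
The marks have the following properties.
\begin{enumerate}
\item Each square of $F$ has exactly two marked edges, and they are opposite.
\item The full hexagons are disjoint. An edge on no square of $F$ is marked only
if it lies on a full hexagon.
\item If a hexagon $H$ is not full, then the other facet $F'$ containing $H$ is
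a copy of $R$, and the marked edges of $H$ are those in which it meets squares
of $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
Each diagram is a path, a paw or $K_4$. So at a corner of $F$, the node $i$ is
adjacent to exactly one of the two edges of the square, and possibly to the
third edge. At a free vertex it is adjacent to one edge or to all three. If two
edges at a vertex are marked, the hexagon they span forms a prism with $i$ by
Lemma~\ref{l:tree}, and so is full. This gives (1) and (2). If $H$ is not full,
then its nodes together with $i$ form a connected triple, which gives (3).
\end{proof}

\subsection{Eight free vertices}

\begin{thm}\label{t:eight}
We have $t\ne8$.
\end{thm}

\begin{proof}
Suppose that $t=8$ and that $F$ has $h$ full hexagons. By Lemmas~\ref{l:eight}
and~\ref{l:marks}, every other face of $F$ has exactly two marks. There are two
marks at each vertex of a full hexagon, one at each of the other $24-4h$
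corners, and none elsewhere. Counting twice the number of marks by faces and by
vertices gives
$$
6h+2(18-h)=12h+(24-4h).
$$
So $h=3$.

Let $u$ be a free vertex of a full hexagon $H$. Let $j,l$ be the nodes of $H$ at
$u$, and suppose that the third edge $k$ of $F$ at $u$ is a spike. Flipping $k$
changes the adjacency of $j$ and $l$, and hence that of exactly one of the pairs
$\{i,j\}$ and $\{i,l\}$. In other words:
\begin{equation}\label{e:tie}
k\text{ is a tie in exactly one of the faces spanned by }\{i,j,k\}
\text{ and }\{i,l,k\}.
\end{equation}
If $R$ had no tie, it would have no bent hexagon and no bar. Then $k$ would
automatically be a spike, and \eqref{e:tie} would be false. So $R$ has a tie. By
Lemma~\ref{l:eight}, one of the three full hexagons is bent.

Take this hexagon for $H$, with $j$ its bar and $u$ either end of $j$. Since
bars are disjoint, $k$ is a spike and \eqref{e:tie} holds at $u$. At a vertex of
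$H$ the node $i$ has only one neighbor, so flipping it does not change the
diagram. Hence the opposite hexagon of the prism $H\times I$ is bent in its own
copy of $R$, with its bar in the same place. Thus \eqref{e:tie} holds at $u^i$
as well.

A square has at most one tie, so the ties found at $u$ and $u^i$ cannot belong
to the same one of the two faces in \eqref{e:tie}. Therefore, in the face
spanned by $\{i,j,k\}$, the square $\{i,j\}$ has a tie at $u$ or at $u^i$. This
applies to both ends $u$ of $j$, and gives that square two ties, a
contradiction.
\end{proof}

\subsection{Six free vertices}

\begin{lem}\label{l:patterns}
Let $t=6$. Then $F$ has exactly three full hexagons, and none of them is a cap.
\end{lem}

\begin{proof}
We use the names in Lemma~\ref{l:six}. Call a square \emph{level} if its marked
edges are shared with a cap and a straight hexagon, and \emph{upright} if they
are shared with bent hexagons. By Lemma~\ref{l:marks}(3) every hexagon needs at
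least two marks. We list the possible sets of full hexagons up to symmetry,
according to the number $r$ of bent ones among them. At most one of $B_i,B_i'$
is full, so $r\le3$.

\emph{Case $r=0$.} Each $E_i$, full or not, needs $Q_i$ and $Q_i'$ to be level.
Then $B_i$ needs two of $C,E_{i+1},E_{i-1}$ to be full, and similarly for
$B_i'$. So either all the $E_i$ are full, or two of them and both caps are.

\emph{Case $r=1$.} Say $B_0$ is full. Then $Q_1,Q_2$ are upright and $C,E_1,E_2$
are not full. The hexagons $E_1,E_2$ need $Q_1',Q_2'$ to be level, so $B_0'$
needs $C'$ to be full. The cap $C$ needs $Q_0$ to be level, so $B_1$ needs $E_0$
to be full.

\emph{Case $r=2$.} Say neither $B_2$ nor $B_2'$ is full. No $E_i$ is full. If
$C$ were full, then $B_2$ would have only one mark. So $C$ is not full, and
$B_2$ needs $Q_0,Q_1$ to be upright. The only way left for $C$ to get two marks
is that $B_0$ and $B_1$ are both full. By the same argument so are $B_0'$ and
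$B_1'$. Thus this case does not occur.

\emph{Case $r=3$.} Again no $E_i$ is full. Suppose that $B_0,B_1,B_2$ are full.
Then $C'$ is full, for otherwise it would need two level squares, and the bent
hexagon between them would have one mark. The other possibility is that
$B_0,B_1',B_2'$ are full. Then neither cap is full, $C$ needs $Q_0$ to be level,
and the other five squares are upright.

In each case all the marks are determined. Among the hexagons which are not
full, we now count those that are bent in $F$, and those that are bent in the
neighboring facet. The latter are the ones with exactly two marks, not opposite.
\begin{center}
\begin{tabular}{l|c|l}
full hexagons & bent in $F$ & bent in the neighbor\\ \hline
$E_0,E_1,E_2$ & $6$ & $6$: all $B_i$ and $B_i'$\\
$E_0,E_1,E_2,C$ & $6$ & $3$: $B_0',B_1',B_2'$\\
$E_0,E_1,E_2,C,C'$ & $6$ & $0$\\
$E_1,E_2,C,C'$ & $6$ & $4$: $B_1,B_2,B_1',B_2'$\\
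$B_0,E_0,C'$ & $5$ & $4$: $E_1,E_2,B_1',B_2'$\\
$B_0,B_1,B_2,C'$ & $3$ & $0$\\
$B_0,B_1',B_2'$ & $3$ & $3$: $B_1,B_2,C'$
\end{tabular}
\end{center}
Sum over all facets isomorphic to $R$ of the given 4-dimensional member. By
Lemma~\ref{l:marks}(3) the two totals are equal. In each row the first number is
at least the second, so only the first and last rows can occur.
\end{proof}

\begin{thm}\label{t:six}
We have $t\ne6$.
\end{thm}

\begin{proof}
Suppose that $t=6$. By Lemma~\ref{l:patterns}, the full hexagons of any $F$
cover its six free vertices and exactly twelve of its corners. So no
4-dimensional member has the diagram $K_4$. In the 5-dimensional member $P$ of
Section~\ref{s:count} this gives $n_5=n_6=0$.

Consider a facet $H\times H'$ of $P$, with $k$ the node leaving it. Together
with $k$ and a node of $H'$ adjacent to $k$, the hexagon $H$ spans a
4-dimensional member. In it, $H$ is a full hexagon of the facet spanned by $H$
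and $k$. So $H$ is not a cap there, and $a=2$. Likewise $a'=2$, and
\eqref{e:product} gives $n_1=n_2=4n_4$.

Next consider a facet $I\times R$ of $P$. Each of its two copies of $R$ spans a
4-dimensional member with the node leaving the facet. The diagram of $P$ is a
path at the twelve corners on full hexagons, and a bull at the other twelve.
Each path or bull vertex lies on exactly two facets $I\times R$, both times at a
corner. So $n_1=n_3$.

Table~\ref{tab:five} now gives $\sum p=72n_4$ and $\sum q=16n_4$, while
\eqref{e:ratio} says that $\sum p=4\sum q$. Hence $n_4=0$, and $P$ has no
vertices at all.
\end{proof}

\section{The classification and Hopf monoids}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If the square is a member, we saw in Section~\ref{s:four} that all members are
cubes. Otherwise Theorem~\ref{t:nothex} shows that $m=3$, or $R$ is an
associahedron, or $m=6$. In the last case $t=0$, by Lemmas~\ref{l:ten}
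and~\ref{l:small} and Theorems~\ref{t:eight} and~\ref{t:six}. In each of the
three cases Theorem~\ref{t:recover} finishes the proof.
\end{proof}

In one important setting the ridge condition is supplied by a coproduct. A
\emph{generalized permutohedron} in $\R^N$, for a finite set $N$, is a polytope
whose edges are parallel to differences of standard basis vectors. If
$N=S\sqcup T$, then the face of such a polytope $P$ which maximizes
$\sum_{s\in S}x_s$ is a product $P|_S\times P/_S$ of generalized permutohedra in
$\R^S$ and $\R^T$. These factors, the \emph{restriction} and \emph{contraction},
define the coproduct of the Hopf monoid in \cite{AA}. Call $P$ \emph{connected}
if its dimension is $|N|-1$.

\begin{cor}\label{c:gp}
Consider a class of simple generalized permutohedra which is closed under
restriction and contraction. Suppose that its connected members of dimension two
are all combinatorially isomorphic, that the same holds in dimension three, and
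that it has a connected member of dimension at least five. Then its connected
members are all simplices, all cubes, all associahedra or all permutohedra.
\end{cor}

\begin{proof}
The edge directions at a vertex of a connected member $P$ are linearly
independent, so they form a spanning tree on $N$. Deleting one edge of this tree
splits $N$ as $S\sqcup T$. Up to exchanging $S$ and $T$, the corresponding facet
is $P|_S\times P/_S$, and both factors are connected by a dimension count.
Deleting two edges leaves three subtrees, one of which lies between the other
two. The two orders of deletion give the two bracketings in
Definition~\ref{d:family}. They give the same factorization of the ridge, namely
the one by these three blocks of coordinates. So the connected members form an
associative family, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{rem}
A condition on facets alone would not be enough for Theorem~\ref{t:main}. For
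any polygon $M$, the polytopes $M^k$ and $M^k\times I$ give one term in each
dimension, and each of their facets is a product of two terms. We do not know
whether the facet condition suffices for infinite sequences in which no term is
a nontrivial product.
\end{rem}

\begin{rem}
The associahedra and cyclohedra together form an associative family with two
members in each dimension from two on. Classifying such families would place the
cyclohedra among their peers, as Theorem~\ref{t:main} does for the other
polytopes of \cite{FS}. Lemmas~\ref{l:tree} and~\ref{l:flip} still apply when
the square is not a member, but we have not carried out this classification.
\end{rem}

\end{document}
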